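\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Triangularizable Algebras and Their Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

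\begin{abstract}
A set of linear transformations of a $k$-vector space $V$ is \emph{triangularizable} if it is upper-triangular in some well-ordered basis. Mesyan characterized the triangularizable subalgebras $R$ of $\End_k(V)$ by the existence of a suitable larger algebra. We give a criterion that involves only the elements of $R$, and holds over every field and in every dimension. We then show that a closed subalgebra $R$ is triangularizable if and only if $\rad(R)$ is topologically nilpotent and $R/\rad(R)$ belongs to an explicit class of function algebras, and that every member of this class occurs. The quotient $R/\rad(R)$ is complete when $V$ has countable dimension, but need not be in dimension $\aleph_1$. As an application, we answer a question of Angeleri H\"ugel and Saor\'{\i}n in the negative: a nonzero module that is $\Sigma$-coperfect over its endomorphism ring need not have a perfect decomposition, or even an indecomposable summand.

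\medskip

\noindent
\emph{Keywords:} simultaneous triangularization, function topology, Jacobson radical, scattered space, perfect decomposition

\noindent
\emph{2020 MSC numbers:} 15A04, 16S50 (primary); 16D70, 16W80 (secondary)
\end{abstract}

\section{Introduction}

Let $V$ be a vector space over a field $k$. Following Mesyan~\cite{M1,M2}, a subset of $\End_k(V)$ is called \emph{triangularizable} if there is a well-ordered basis $(\B,\leq)$ of $V$ such that each of its elements maps every $v\in\B$ into the span of $\{u\in\B\mid u\leq v\}$. For $k$ algebraically closed, McCoy's theorem~\cite{McCoy} says that an algebra $R$ of matrices is triangularizable exactly when $R/\rad(R)$ is commutative. The main result of~\cite{M2}, Theorem 22, extends this to arbitrary $V$ and $k$: a subalgebra $R$ of $\End_k(V)$ is triangularizable exactly when it lies in some subalgebra $A$ that has a topologically nilpotent radical and satisfies $A/\rad(A)\cong k^\Omega$ topologically, for a set $\Omega$. The algebra $A$ produced there is the full triangular algebra, so it is found only once a triangularizing basis is known. Nor can one take $A=R$, even for $R$ closed in the function topology~\cite[Example 23]{M2}. Edison, Iovanov, and Sistko~\cite{EIS} have since proved triangularization theorems for a class of algebras that they call Ore-solvable. Our aim is to characterize all triangularizable algebras in their own terms, and to determine their quotients by the radical.

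We call $R$ \emph{sequentially split} if for every $v\in V$ and all $T_1,T_2,\ldots\in R$ there are $n$ and $a_1,\dots,a_n\in k$ with $(T_n-a_n)\cdots(T_1-a_1)v=0$. Theorem~\ref{criterion} states that an arbitrary subalgebra of $\End_k(V)$ is triangularizable if and only if it is sequentially split and none of its commutators has a nonzero eigenvalue. For closed algebras the second condition can be replaced by McCoy's, and it can be dropped precisely when $k$ has a quadratic extension. It follows that any set of transformations is triangularizable once its countable subsets are (Corollary~\ref{countable-subsets}).

Our main result is Theorem~\ref{main}. It says that a closed subalgebra $R$ is triangularizable if and only if $\rad(R)$ is topologically nilpotent and $R/\rad(R)\cong k^{\X}$, where $k^{\X}$ is an algebra of locally constant functions, topologized by agreement on a family of compact scattered sets (Definition~\ref{system-def}). The products $k^\Omega$ are the simplest such algebras. The description cannot be narrowed, because every $k^{\X}$ occurs. One would like $R/\rad(R)$ to be simply an inverse limit of algebras of locally constant functions on compact scattered spaces, and to lift to a subalgebra of $R$, as it does for matrices. The first statement is true in countable dimension (Corollary~\ref{countable-dim}) and false in dimension $\aleph_1$ (Example~\ref{grid}). The second fails already in countable dimension (Example~\ref{no-splitting}).

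These results have a consequence in module theory. Angeleri H\"ugel and Saor\'{\i}n~\cite[Section 2, Question 1]{AS} asked whether a module that is $\Sigma$-coperfect over its endomorphism ring must have a perfect decomposition. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{PS} showed that a positive answer is equivalent to their conjectural extension of Bass's theorem on perfect rings to topological rings. They obtained a positive answer for countably generated modules, and for modules whose endomorphism ring is commutative or topologically coherent. Corollary~\ref{AS-cor} shows that the answer is negative in general, and already for $\aleph_1$-generated modules.

Several of our tools come from earlier work. Theorem~\ref{criterion} rests on a lemma of Amitsur~\cite{Amitsur}. The equivalence in Theorem~\ref{main} has a discrete forerunner in the theorem of N\u{a}st\u{a}sescu and Popescu~\cite{NP} that a ring is semiartinian if and only if its radical is T-nilpotent and its quotient by the radical is semiartinian. The construction realizing $k^{\X}$ combines a variant of Fox's free derivatives~\cite{Fox} with the idea, found in~\cite{RD}, of presenting an incomplete topological group as a quotient of a complete direct sum of copies of itself.

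\section{Preliminaries}

Throughout, $k$ is an arbitrary field and $V$ is a nonzero $k$-vector space. Algebras and subalgebras are unital $k$-algebras, and modules are left modules. We write $\langle X\rangle$ for the span of $X$, $1_U$ for the indicator function of a set $U$, and $\omega_1$ for the first uncountable ordinal. The algebra of locally constant functions from a topological space $Y$ to $k$ is denoted $C(Y,k)$.

\subsection{The Function Topology}

If $R$ is a subalgebra of $\End_k(V)$ and $W\subseteq V$ is a finite-dimensional subspace, put $\Ann(W)=\{T\in R\mid T(W)=0\}$. These left ideals form a base of neighborhoods of $0$ for the \emph{function topology} on $R$. Thus a transformation lies in the closure $\cl(R)$ if and only if it agrees with some element of $R$ on each such $W$. Note that the $R$-module $R/\Ann(W)$ embeds in $V^n$, where $n=\dim W$. Quotients of $R$ carry the quotient topology, in which the images of the $\Ann(W)$ form a base at $0$.

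A set $X\subseteq \End_k(V)$ is \emph{topologically nilpotent} if for all $v\in V$ and $T_1,T_2,\ldots\in X$ we have $T_n\cdots T_1v=0$ for some $n$. If $T$ is triangular with respect to $(\B,\leq)$ and $v\in\B$, we let $\chi_v(T)$ be the coefficient of $v$ in $Tv$. A \emph{character} of an algebra is an algebra homomorphism to $k$.

\begin{proposition}[Lemma 5 and Propositions 17 and 21 in \cite{M2}] \label{known}
Suppose that a subalgebra $R$ of $\End_k(V)$ is triangular with respect to a well-ordered basis $\B$. Then so is $\cl(R)$, and each $\chi_v$ is a character of $R$. If $R$ is closed, then $\rad(R)=\bigcap_{v\in\B}\ker(\chi_v)$, and this ideal is topologically nilpotent.
\end{proposition}

\subsection{Flags}

A character $\chi$ of an algebra determines a $1$-dimensional module $k_\chi$. A \emph{flag} in a module $M$ is an ascending chain of submodules $(M_\alpha)_{\alpha\leq\tau}$, indexed by ordinals, such that $M_0=0$, $M_\tau=M$, $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$ for limit $\alpha$, and every factor $M_{\alpha+1}/M_\alpha$ is $1$-dimensional. Given a set $\Omega$ of characters, it is an \emph{$\Omega$-flag} if every factor is isomorphic to $k_\chi$ for some $\chi\in\Omega$. The next lemma is essentially \cite[Lemma 7 and Proposition 8]{M2}, in the language of modules.

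\begin{lemma} \label{flags}
Let $\Omega$ be a set of characters of an algebra.
\begin{enumerate}
\item[$(1)$] The class of modules having an $\Omega$-flag is closed under submodules, quotients, extensions, and direct sums.
\item[$(2)$] A module has an $\Omega$-flag if and only if each of its nonzero quotients contains a copy of $k_\chi$ for some $\chi\in\Omega$.
\item[$(3)$] A subalgebra $R$ of $\End_k(V)$ is triangularizable if and only if the $R$-module $V$ has a flag.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Intersect a flag with the submodule, or project it to the quotient, and delete repetitions. For extensions and direct sums, concatenate flags.

(2) Necessity follows from (1), by taking the first nonzero term of a flag in the quotient. For sufficiency, build the $M_\alpha$ by transfinite recursion.

(3) The spans of the initial segments of a triangularizing basis form a flag. Conversely, choosing a vector from each $M_{\alpha+1}\setminus M_\alpha$ gives a triangularizing basis.
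\end{proof}

\section{Sequentially Split Algebras}

We begin by allowing scalar shifts in the definition of topological nilpotence.

\begin{definition}
A set $X\subseteq\End_k(V)$ is \emph{sequentially split} if for every $v\in V$ and every sequence $T_1,T_2,\ldots\in X$ there exist $n\in\Z^+$ and $a_1,\dots,a_n\in k$ such that
$$(T_n-a_n)\cdots(T_2-a_2)(T_1-a_1)v=0.$$
\end{definition}

This condition yields invariant subspaces by way of the following result from~\cite{Amitsur}, whose proof we include for the reader's convenience.

\begin{lemma}[Amitsur] \label{amitsur}
Let $f_1,\dots,f_m:U\to Y$ be $k$-linear maps, no nontrivial linear combination of which has finite rank. Then for every finite-dimensional subspace $Y_0\subseteq Y$ there is $u\in U$ such that $f_1(u),\dots,f_m(u)$ are linearly independent modulo $Y_0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Passing to $Y/Y_0$, we may take $Y_0=0$. Suppose that $f_1(u),\dots,f_m(u)$ are dependent for every $u$. Below, $i$ ranges over $1,\dots,m-1$. By induction there is $u_0$ such that the $f_i(u_0)$ are independent; let $Y_1$ be their span. Then some map $g=f_m-\sum_i c_if_i$ vanishes at $u_0$.

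Call $u$ \emph{good} if the $f_i(u)$ are independent modulo $Y_1$. In that case $u+u_0$ is good too, so there are scalars $a_i,b_i$ with
$$\sum_i a_if_i(u)=g(u)=g(u+u_0)=\sum_i b_if_i(u)+\sum_i b_if_i(u_0).$$
Reducing modulo $Y_1$ gives $a_i=b_i$. Hence $\sum_i b_if_i(u_0)=0$, so all $b_i$ vanish, and $g(u)=0$. Now let $x\in U$ be arbitrary. By induction there is $u$ such that the $f_i(u)$ are independent modulo $Y_1+\langle f_1(x),\dots,f_{m-1}(x)\rangle$. Both $u$ and $u+x$ are good, and so $g(x)=0$. Thus $g=0$, contrary to hypothesis.
\end{proof}

\begin{proposition} \label{fin-dim-sub}
A sequentially split subalgebra $R$ of $\End_k(V)$ has a nonzero finite-dimensional invariant subspace.
\end{proposition}

\begin{proof}
Suppose instead that $Rw$ is infinite-dimensional for all $w\neq0$. Let $W\subseteq V$ be a subspace with a finite basis $w_1,\dots,w_m$, and define $f_i:R\to V$ by $f_i(T)=Tw_i$. A nontrivial linear combination of the $f_i$ has image $Rw$ for some $w\neq 0$. So by Lemma~\ref{amitsur} there is $T\in R$ such that $Tw\notin W$ for all $w\in W\setminus\{0\}$. In particular, $T-a$ is injective on $W$ for every $a\in k$.

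Starting from $W_0=\langle v\rangle$ with $v\neq0$, choose such a transformation $T_n$ for $W_{n-1}$, and put $W_n=W_{n-1}+T_nW_{n-1}$. Every $T_n-a$ maps $W_{n-1}$ injectively into $W_n$. Hence $(T_n-a_n)\cdots(T_1-a_1)v$ is never zero, a contradiction.
\end{proof}

\begin{theorem} \label{criterion}
For any subalgebra $R$ of $\End_k(V)$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ is triangularizable.
\item[$(2)$] $R$ is sequentially split, and no commutator $ST-TS$ with $S,T\in R$ has a nonzero eigenvalue.
\end{enumerate}
When $R$ is closed, one may add the condition
\begin{enumerate}
\item[$(3)$] $R$ is sequentially split, and $R/\rad(R)$ is commutative.
\end{enumerate}
When $k$ has a field extension of degree $2$, one may add, whether or not $R$ is closed,
\begin{enumerate}
\item[$(4)$] $R$ is sequentially split.
\end{enumerate}
\end{theorem}

\begin{proof}
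Let $R$ be triangular with respect to a well-ordered basis $\B$. For $w\neq0$ let $\ell(w)$ be the greatest element of $\B$ that occurs in $w$. If $T\in R$ and $a=\chi_{\ell(w)}(T)$, then either $(T-a)w=0$ or $\ell((T-a)w)<\ell(w)$. Since $\B$ has no infinite descending chain, $R$ is sequentially split. If $T$ is a commutator, then $a=0$, so $Tw$ is not a nonzero multiple of $w$. Thus (1) implies (2) and (4). For closed $R$ it also implies (3), by Proposition~\ref{known}.

Conversely, suppose that $R$ is sequentially split, and let $V'$ be a nonzero quotient of the $R$-module $V$. The image of $R$ in $\End_k(V')$ is sequentially split, so $V'$ has a finite-dimensional simple submodule $M$, by Proposition~\ref{fin-dim-sub}. By Lemma~\ref{flags}, it is enough to show that $\dim M=1$ under each of (2), (3), and (4).

By Wedderburn's theorem, the image $A$ of $R$ in $\End_k(M)$ is isomorphic to a matrix ring $\M_n(D)$ over a division algebra $D$. Constant sequences show that for all $T\in R$ and $v\in V$ we have $q(T)v=0$ for some product $q$ of monic linear polynomials. Hence every element of $A$ is a root of such a product. This forces $D=k$, and so $\dim M=n$. Suppose that $n\geq2$.

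Under (2), if $T\in R$ is a commutator, then the factors $T-a$ of $q(T)$ with $a\neq0$ are injective, so each vector is killed by a power of $T$. All commutators in $A$ are then nilpotent, whereas the commutator $E_{11}-E_{22}$ of the matrix units $E_{12}$ and $E_{21}$ is not. Under (3), $A$ is commutative, since $\rad(R)M=0$, which is again impossible. Finally, if $k$ has a quadratic extension, then the companion matrix of an irreducible quadratic, padded with zeros, is an element of $A$ that is not a root of any product of linear polynomials. So $n=1$ in all cases.
\end{proof}

\begin{corollary} \label{countable-subsets}
A subset of $\End_k(V)$ is triangularizable if and only if all of its countable subsets are.
\end{corollary}

\begin{proof}
Suppose that all countable subsets of $X$ are triangularizable, and let $R$ be the algebra generated by $X$. Any countably many elements of $R$ lie in a subalgebra generated by a countable subset of $X$. This subalgebra is triangularizable, and so satisfies Theorem~\ref{criterion}(2). Hence $R$ satisfies that condition too. The converse is clear.
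\end{proof}

The following examples show that the hypothesis on $k$ in (4) is necessary, and that ``countable'' cannot be replaced by ``finite'' in the corollary.

\begin{example}
Suppose that $k$ has no quadratic extension, so that every element of $\M_2(k)$ has an eigenvector in $k^2$. If $w\neq 0$ is not an eigenvector of $T$, then $\langle (T-a)w\rangle$ runs through all lines other than $\langle w\rangle$, as $a$ runs through $k$. Now take $v\neq0$ and $T_1,T_2,T_3\in\M_2(k)$. Unless we can reach $0$ on the way, the vectors $(T_1-a_1)v$ represent at least two lines, and therefore the vectors $(T_2-a_2)(T_1-a_1)v$ represent all lines. One of these vectors is an eigenvector of $T_3$. So $\M_2(k)$ is sequentially split, although it is not triangularizable. \hfill $\Box$
\end{example}

\begin{example}
Let $Y$ be the Cantor set, and let $R=C(Y,k)$ act on itself by multiplication. Then $R$ is commutative, and it is discrete, hence closed. Each finite subset of $R$ lies in the span of finitely many orthogonal idempotents, and so is diagonalizable. But $R$ has no $1$-dimensional ideal, so it is not triangularizable. \hfill $\Box$
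\end{example}

\section{Scattered Systems}

We now introduce the algebras that take the place of $k^\Omega$. A topological space is \emph{scattered} if each of its nonempty subspaces has an isolated point.

\begin{definition} \label{system-def}
A \emph{scattered system} is a triple $\X=(\Omega,\A,\K)$, where $\Omega$ is a nonempty set and the following hold.
\begin{enumerate}
\item[$($a$)$] $\A$ is a Boolean algebra of subsets of $\Omega$ that separates points, and whenever $\Omega$ is partitioned into members of $\A$, every union of blocks of the partition belongs to $\A$.
\item[$($b$)$] $\K$ is a cover of $\Omega$, directed by inclusion, whose members are compact and scattered in the topology with base $\A$.
\end{enumerate}
We set
$$k^{\X}=\{f:\Omega\to k\mid f^{-1}(a)\in\A\text{ for all }a\in k\}$$
and $I_Z=\{f\in k^{\X}\mid f|_Z=0\}$ for $Z\subseteq\Omega$. The sets $I_K$ with $K\in\K$ are taken as a base of neighborhoods of $0$ in $k^{\X}$.
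\end{definition}

By (a), a function lies in $k^{\X}$ if and only if it is constant on the blocks of some partition of $\Omega$ into members of $\A$. It follows that $k^{\X}$ is a subalgebra of $k^\Omega$, and by (b) it is a Hausdorff topological algebra. It also follows that for $f\in k^{\X}$ the set $\supp(f)$ where $f$ is nonzero lies in $\A$, and that $1_{\supp(f)}$ is a multiple of $f$ in $k^{\X}$. We identify each point of $\Omega$ with the character given by evaluation there. The kernels of these characters intersect in $0$, so $\rad(k^{\X})=0$.

\begin{example} \label{systems}
If $\A$ consists of all subsets of $\Omega$ and $\K$ of the finite ones, then $k^{\X}$ is $k^\Omega$ with the product topology. If $\Omega$ is a zero-dimensional Hausdorff space and $\A$ consists of its clopen sets, then $k^{\X}=C(\Omega,k)$. Here one can always take for $\K$ the finite sets, which gives the topology of pointwise convergence. If $\Omega$ is also compact and scattered, then $\K=\{\Omega\}$ gives the discrete topology.

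The algebra $\A$ need not contain all clopen sets. For instance, let $\Omega$ be the disjoint union of two copies of the ordered space $\omega_1$, and let $\A$ consist of the clopen sets that are countable or have countable complement. Then (a) holds, since $\Omega$ is countably compact, and so all its partitions into nonempty open sets are finite. \hfill $\Box$
\end{example}

\begin{lemma} \label{scattered-flag}
If $\X=(\Omega,\A,\K)$ is a scattered system and $K\in\K$, then the $k^{\X}$-module $k^{\X}/I_K$ has an $\Omega$-flag.
\end{lemma}

\begin{proof}
Let $I$ be a proper ideal containing $I_K$, and let $Z$ be the set of common zeros of $I$ in $K$. We claim that $I=I_Z$. Given $f\in I_Z$, the compact set $K$ is covered by $f^{-1}(0)$ and the sets $\supp(g)$ with $g\in I$. So there are $g_1,\dots,g_n\in I$ such that $f\prod_j(1-1_{\supp(g_j)})\in I_K\subseteq I$. Since each $1_{\supp(g_j)}$ lies in $I$, we get $f\in I$, proving the claim.

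In particular, $Z\neq\emptyset$. As $K$ is scattered, $U\cap Z=\{\chi\}$ for some $U\in\A$ and $\chi\in Z$. Then $1_U+I$ spans a copy of $k_\chi$ in $k^{\X}/I$, and Lemma~\ref{flags}(2) applies.
\end{proof}

The next statement contains \cite[Proposition 20]{M2}'s triangularizability criterion as the case $k^{\X}=k^\Omega$.

\begin{proposition} \label{sufficient}
Suppose that a subalgebra $R$ of $\End_k(V)$ has a topologically nilpotent ideal $N$ such that $R/N$ is topologically isomorphic to $k^{\X}$, for a scattered system $\X$. Then $R$ is triangularizable.
\end{proposition}

\begin{proof}
Let $V'$ be a nonzero quotient of the $R$-module $V$. Some nonzero $m\in V'$ is killed by $N$, since otherwise we could choose $v\in V$ and $T_1,T_2,\ldots\in N$ with every $T_n\cdots T_1v$ nonzero in $V'$. The annihilator of $m$ is open and contains $N$, so its image in $k^{\X}$ contains some $I_K$. Thus $Rm$ is a nonzero quotient of $k^{\X}/I_K$, and has a $1$-dimensional submodule, by Lemma~\ref{scattered-flag}. Now use Lemma~\ref{flags}.
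\end{proof}

\section{Diagonals} \label{diag-sect}

In this section $R$ is a closed subalgebra of $\End_k(V)$ that is triangular with respect to a well-ordered basis $\B$. Let $\Omega=\{\chi_v\mid v\in\B\}$, a set of characters of $R$. The \emph{diagonal} of $T\in R$ is the function $\widehat T:\Omega\to k$ given by $\widehat T(\chi)=\chi(T)$. Put
$$Q=\{\widehat T\mid T\in R\},\qquad \A=\{U\subseteq\Omega\mid 1_U\in Q\},$$
$$K_W=\{\chi\in\Omega\mid\chi(\Ann(W))=0\},$$
and let $\K$ consist of the sets $K_W$, for $W\subseteq V$ finite-dimensional. By Proposition~\ref{known}, $T\mapsto\widehat T$ is a homomorphism of $R$ onto $Q$ with kernel $\rad(R)$.

\begin{lemma} \label{spectral}
Let $T\in R$ and $a\in k$. Then $V$ is the direct sum of the generalized eigenspaces of $T$, the corresponding projection $E$ onto $\bigcup_n\ker((T-a)^n)$ belongs to $R$, and $\widehat E$ is the indicator function of $\widehat T^{-1}(a)$.
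\end{lemma}

\begin{proof}
Since $R$ is sequentially split, for each finite-dimensional $W$ there is a product $q$ of linear polynomials with $q(T)W=0$. This gives the decomposition of $V$. Write $q=(x-a)^mq_1$, where $m\geq 0$ and $q_1(a)\neq0$, and choose $p\in k[x]$ congruent to $1$ modulo $(x-a)^m$ and to $0$ modulo $q_1$. Then $E$ agrees with $p(T)$ on $W$. Hence $E\in\cl(R)=R$.

Taking $W=\langle v\rangle$ with $v\in\B$, we get $q(\chi_v(T))=0$ and $\chi_v(E)=p(\chi_v(T))$. So $\chi_v(E)$ is $1$ if $\chi_v(T)=a$, and $0$ otherwise.
\end{proof}

The next lemma is related to the results on lifting orthogonal idempotents in \cite[Section 8]{PS}. Those assume that the quotient ring is complete, which may fail here.

\begin{lemma} \label{patching}
If $\Omega$ is partitioned into sets $U_i\in\A$ $(i\in\Lambda)$, then $Q$ contains every function that is constant on each $U_i$.
\end{lemma}

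\begin{proof}
By Lemma~\ref{spectral}, with $a=1$, there are idempotents $E_i\in R$ such that $\widehat{E_i}=1_{U_i}$. If $v\in\B$ and $\chi_v\in U_i$, then $v-E_iv$ is a combination of smaller basis vectors. So $V=\sum_iE_iV$, by transfinite induction.

Let $H\subseteq\Lambda$ be finite, and let $G$ be the $H\times H$ matrix over $R$ with $G_{jj}=1$ and $G_{lj}=E_lE_j$ for $l\neq j$. Its off-diagonal entries lie in $\rad(R)$, so $G$ is invertible. Put $P_i=\sum_{l\in H}(G^{-1})_{il}E_l$ for $i\in H$. Since $E_lE_j=G_{lj}E_j$ for all $l,j\in H$, we have
$$P_iE_j=\sum_{l\in H}(G^{-1})_{il}G_{lj}E_j=\delta_{ij}E_j\qquad(i,j\in H).$$
It follows that $V=\bigoplus_{i}E_iV$. Given scalars $c_i$, let $T$ act as $c_i$ on $E_iV$. For each $H$ as above, $T$ agrees with $\sum_{i\in H}c_iP_i$ on $\bigoplus_{i\in H}E_iV$, and so $T\in\cl(R)=R$. Finally, $TE_i=c_iE_i$ shows that $\widehat T$ equals $c_i$ on $U_i$.
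\end{proof}

\begin{proposition} \label{necessary}
The triple $\X=(\Omega,\A,\K)$ is a scattered system, $Q=k^{\X}$, and the image of $\Ann(W)$ in $Q$ is $I_{K_W}$ for each finite-dimensional $W$. Consequently, $R/\rad(R)\cong k^{\X}$ as topological algebras.
\end{proposition}

\begin{proof}
Since $Q$ is a subalgebra of $k^\Omega$, the family $\A$ is a Boolean algebra. By Lemma~\ref{spectral} it contains all fibers of elements of $Q$, and so it separates points. Lemma~\ref{patching} gives the rest of Definition~\ref{system-def}(a), and shows that every function with fibers in $\A$ belongs to $Q$. The family $\K$ is a directed cover, since $K_W\cup K_{W'}\subseteq K_{W+W'}$ and $\chi_v\in K_{\langle v\rangle}$.

Fix $W$, write $K=K_W$, and let $I\subseteq I_K$ be the image of $\Ann(W)$, which is an ideal of $Q$. As an $R$-module, $Q/I$ is a subquotient of some $V^n$, so it has an $\Omega$-flag. Therefore every maximal ideal of $Q$ containing $I$ is the kernel of evaluation at a point of $\Omega$, and this point necessarily lies in $K$.

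Suppose that $K$ is covered by sets $U_j\in\A$. Then no maximal ideal contains both $I$ and all the $1_{U_j}$, so
$$1=g+f_11_{U_{j_1}}+\dots+f_n1_{U_{j_n}}$$
for some $g\in I$ and $f_1,\dots,f_n\in Q$. Hence $U_{j_1},\dots,U_{j_n}$ cover $K$, and $K$ is compact. If $f\in I_K$, then applying this to the cover by the single set $f^{-1}(0)$ gives $f=fg\in I$. So $I=I_K$.

Finally, let $\emptyset\neq Z\subseteq K$. Then $Q/I_Z$ is a nonzero quotient of $Q/I$, so it has a $1$-dimensional submodule, spanned by some $f+I_Z$. As $\A$ separates points, $\supp(f)$ meets $Z$ in exactly one point, which is then isolated in $Z$. Thus $K$ is scattered.
\end{proof}

\section{The Structure Theorem}

It remains to show that the conditions in Definition~\ref{system-def} are the only restrictions on $R/\rad(R)$. The difficulty is that $R$ must be closed, while $k^{\X}$ need not be complete. We shall present $k^{\X}$ as a quotient of a large free algebra, and let that algebra act on so many modules that taking the closure creates no new diagonals.

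\begin{proposition} \label{realization}
For every scattered system $\X=(\Omega,\A,\K)$ there exist a nonzero $k$-vector space $V$ and a closed triangularizable subalgebra $R$ of $\End_k(V)$ such that $R/\rad(R)\cong k^{\X}$ as topological algebras.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} Write $Q=k^{\X}$, choose a $k$-basis $\Gamma$ of $Q$, and put $\Lambda=\Gamma\times\omega_1$. Let $F$ be the free algebra on generators $x_\lambda$ $(\lambda\in\Lambda)$, and let $P\subseteq F$ be the span of the generators. For $\xi<\omega_1$, let $\iota_\xi:Q\to P$ be the linear map that sends $\gamma\in\Gamma$ to $x_{(\gamma,\xi)}$. Define a homomorphism $\pi:F\to Q$ by $\pi(x_{(\gamma,\xi)})=\gamma$, so that each $\pi\iota_\xi$ is the identity. By means of $\pi$ we regard the points of $\Omega$ as characters of $F$.

The subspaces
$$P_{\eta,K}=\sum_{\xi\geq\eta}\iota_\xi(I_K)\qquad(\eta<\omega_1,\ K\in\K)$$
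of $P$ form a downward directed family. Call a linear map on $P$ \emph{continuous} if it vanishes on one of them. Finite sums of continuous maps are continuous. The restriction to $P$ of each $\chi\in\Omega$ is continuous, because $\K$ covers $\Omega$. So is any linear map that is nonzero on only countably many generators, because countable subsets of $\omega_1$ are bounded.

Call an $F$-module $M$ \emph{admissible} if it has an $\Omega$-flag and, for each $m\in M$, the map $P\to M$ given by $p\mapsto pm$ is continuous. Submodules, quotients, and direct sums of admissible modules are admissible. The modules $k_\chi$ $(\chi\in\Omega)$ are admissible, and so are the modules $Q/I_K$ $(K\in\K)$, by Lemma~\ref{scattered-flag}. Let $V=\bigoplus_LF/L$, where $L$ runs through all left ideals for which $F/L$ is admissible, and let $R$ be the closure of the image of $F$ in $\End_k(V)$.

\smallskip
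\emph{Step 2: $R$ acts on admissible modules.} Let $T\in R$, let $m$ be an element of an admissible module, and let $L$ be its annihilator in $F$. Choose $p\in F$ that agrees with $T$ on the vector $1+L\in V$, and define $Tm=pm$. This does not depend on $p$, which is determined modulo $L$. Given finitely many elements of admissible modules, a single $p$ serves for all of them, and it can be chosen to agree with $T$ on any further finite subset of $V$. It follows that $T$ acts linearly, preserves submodules, and commutes with homomorphisms of admissible modules, and that on $V$ we recover the original action.

Let $\widehat T(\chi)$ be the scalar by which $T$ acts on $k_\chi$. Since $k_\chi$ is one of the summands of $V$, the map $T\mapsto\widehat T$ is an algebra homomorphism $R\to k^\Omega$. On the image of $F$ it is induced by $\pi$, so its image contains $Q$. An $\Omega$-flag of the $F$-module $V$ is $R$-invariant, and $T$ acts on its factors by values of $\widehat T$. Thus $R$ is triangularizable, and $\widehat T=0$ implies that $T\in\rad(R)$, by Proposition~\ref{known}. In the next two steps we fix $T\in R$ and prove that $\widehat T\in Q$.

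\smallskip
\emph{Step 3: derivatives of $T$.} Let $\chi\in\Omega$, let $M$ be admissible, and let $w:P\to M$ be continuous. Since $F$ is free, we can make $M[\chi,w]=M\oplus\langle v\rangle$ into an $F$-module containing $M$ by setting
$$pv=\chi(p)v+w(p)\qquad(p\in P).$$
This module is admissible, and its quotient by $M$ is $k_\chi$. Hence
$$Tv=\widehat T(\chi)v+\partial_\chi(w)$$
for a unique $\partial_\chi(w)\in M$. A homomorphism $g:M\to M'$ of admissible modules extends to a homomorphism $M[\chi,w]\to M'[\chi,gw]$ fixing $v$, and therefore
\begin{equation} \label{natural}
g(\partial_\chi(w))=\partial_\chi(gw).
\end{equation}
In particular, $\partial_\chi(0)=0$. Say that $w$ is \emph{concentrated at} $\lambda$ if it vanishes on all generators other than $x_\lambda$. Let $\Lambda(\chi)$ be the set of $\lambda\in\Lambda$ such that $\partial_\chi(w)\neq0$ for some admissible $M$ and some $w:P\to M$ concentrated at $\lambda$.

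We claim that $\Lambda(\chi)$ is finite. Otherwise there are distinct $\lambda_1,\lambda_2,\dots$ and maps $w_n:P\to M_n$ concentrated at $\lambda_n$, with $\partial_\chi(w_n)\neq0$. The map $w=(w_n)_n:P\to\bigoplus_nM_n$ is nonzero on only countably many generators, so it is continuous. By \eqref{natural}, every component of $\partial_\chi(w)\in\bigoplus_nM_n$ is nonzero, which is absurd.

Next we claim that, for all continuous $w:P\to M$,
\begin{equation} \label{vanish}
\text{if } w(x_\lambda)=0 \text{ for all } \lambda\in\Lambda(\chi), \text{ then } \partial_\chi(w)=0.
\end{equation}
Given a partition of $\Lambda$ into sets $\Lambda_j$, let $w_j$ agree with $w$ on the generators indexed by $\Lambda_j$ and vanish on the others. Let $w'=(w_j)_j:P\to\bigoplus_jM$. Suppose that $w'$ is continuous. Then so are the $w_j$, and applying \eqref{natural} to the projections and to the summation map shows that $\partial_\chi(w)=\sum_j\partial_\chi(w_j)$. It then suffices to prove \eqref{vanish} for each $w_j$.

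We use this reduction twice. For the partition into the sets $\Gamma\times\{\xi\}$, the map $w'$ vanishes on $P_{\eta,K}$ whenever $w$ does. So we may assume that $w$ vanishes on all generators outside a single $\iota_\xi(Q)$. For such a $w$ and the partition into singletons, $w'$ vanishes on every $P_{\xi+1,K}$. So we may assume that $w$ is concentrated at one $\lambda$. If $\lambda\in\Lambda(\chi)$, then $w=0$, and otherwise $\partial_\chi(w)=0$ by the definition of $\Lambda(\chi)$. This proves \eqref{vanish}.

\smallskip
\emph{Step 4: $\widehat T$ lies in $Q$.} Let $m$ be an element of an admissible module $M$. The map $w(p)=pm-\chi(p)m$ is continuous, and there is a homomorphism $M[\chi,w]\to M$ that fixes $M$ and sends $v$ to $m$. Hence $Tm=\widehat T(\chi)m+\partial_\chi(w)$. By \eqref{vanish},
\begin{equation} \label{eigen}
\text{if } x_\lambda m=\chi(x_\lambda)m \text{ for all } \lambda\in\Lambda(\chi), \text{ then } Tm=\widehat T(\chi)m.
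\end{equation}
Now put
$$U(\chi)=\{\psi\in\Omega\mid\psi(x_\lambda)=\chi(x_\lambda)\text{ for all }\lambda\in\Lambda(\chi)\}.$$
This set contains $\chi$, and it belongs to $\A$, being a finite intersection of fibers of elements of $Q$. Let $\psi\in U(\chi)$. Applying \eqref{eigen} to $k_\psi$ gives $\widehat T(\psi)=\widehat T(\chi)$. If $w$ is concentrated at some $\mu\notin\Lambda(\chi)$, then \eqref{eigen} also applies to the vector $v\in M[\psi,w]$, and gives $\partial_\psi(w)=0$. Thus $\Lambda(\psi)\subseteq\Lambda(\chi)$. This implies that $\chi\in U(\psi)$, so the reverse inclusion holds as well, and $U(\psi)=U(\chi)$.

The distinct sets $U(\chi)$ therefore partition $\Omega$ into members of $\A$, on each of which $\widehat T$ is constant. By Definition~\ref{system-def}(a), $\widehat T\in Q$.

\smallskip
\emph{Step 5: the topology.} We now have a surjective homomorphism $R\to Q$ whose kernel is contained in $\rad(R)$. Since $\rad(Q)=0$, the kernel equals $\rad(R)$. If $K\in\K$ and $T$ kills the generator $1+\pi^{-1}(I_K)$ of the summand $Q/I_K$ of $V$, then $T$ kills the quotients $k_\chi$ $(\chi\in K)$ of that summand, and so $\widehat T\in I_K$. Hence the homomorphism is continuous. Since $V$ is admissible, each $\Ann(W)$ contains the image of some $P_{\eta,K}$, and $\pi(P_{\eta,K})=I_K$. Hence the homomorphism is also open.
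\end{proof}

We have now proved all the parts of our main theorem.

\begin{theorem} \label{main}
For a closed subalgebra $R$ of $\End_k(V)$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ is triangularizable.
\item[$(2)$] $\rad(R)$ is topologically nilpotent, and $R/\rad(R)\cong k^{\X}$ as topological algebras for some scattered system $\X$.
\end{enumerate}
An arbitrary subalgebra of $\End_k(V)$ is triangularizable if and only if its closure satisfies $(2)$. Moreover, every scattered system occurs in $(2)$, for suitable $V$ and $R$.
\end{theorem}

\begin{proof}
Propositions~\ref{known} and~\ref{necessary} show that (1) implies (2), and Proposition~\ref{sufficient} gives the converse. A subalgebra is triangularizable if and only if its closure is, by Proposition~\ref{known}. The last claim is Proposition~\ref{realization}.
\end{proof}

In countable dimension the list of quotients is much shorter.

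\begin{corollary} \label{countable-dim}
For a topological algebra $Q$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $Q\cong R/\rad(R)$ for a closed triangularizable algebra $R$ of transformations of a nonzero space of countable dimension.
\item[$(2)$] $Q\cong\varprojlim C(K_n,k)$, where $K_1\subseteq K_2\subseteq\cdots$ are nonempty countable compact Hausdorff spaces, each a subspace of the next, and each $C(K_n,k)$ is discrete.
\end{enumerate}
In particular, all such quotients are complete.
\end{corollary}

\begin{proof}
Assume (1), and use the notation of Section~\ref{diag-sect}. Write $V=\bigcup_nW_n$, where $W_1\subseteq W_2\subseteq\cdots$ are spanned by nonempty finite subsets of $\B$, and put $K_n=K_{W_n}$. These sets are nonempty, and they are countable because $\Omega$ is. By compactness, every clopen subset of $K_n$ is the trace of a member of $\A$, so $Q/I_{K_n}\cong C(K_n,k)$. The $I_{K_n}$ form a base at $0$, and hence $Q\to\varprojlim Q/I_{K_n}$ is a topological embedding. To see that it is onto, let $f_n\in Q$ satisfy $f_{n+1}-f_n\in I_{K_n}$. Lift $f_1$ to $T_0\in R$, and use Proposition~\ref{necessary} to lift $f_{n+1}-f_n$ to $T_n\in\Ann(W_n)$. The series $\sum_nT_n$ converges in $R$, and the diagonal of its sum agrees with $f_n$ on $K_n$ for every $n$.

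Assume (2). Countable compact Hausdorff spaces are metrizable, zero-dimensional, and scattered. So each $C(K_n,k)$ has countable dimension, and the restriction maps between these algebras are surjective. By Lemmas~\ref{flags} and~\ref{scattered-flag}, the faithful $Q$-module $V=\bigoplus_nC(K_n,k)$ has a flag. The function topology on $Q$ is the inverse limit topology, which is complete, and so $Q$ is closed in $\End_k(V)$. Since $\rad(Q)=0$, we may take $R=Q$.
\end{proof}

Completeness fails at the first uncountable dimension, even when $\rad(R)^2=0$. The reason is a classical counting argument about the rows and columns of $\Z^+\times\omega_1$.

\begin{example} \label{grid}
Let $V$ have a basis consisting of vectors $x_i$, $y_j$, and $z_{ij}$, where $i\in\Z^+$ and $j\in\omega_1$. Let $a\in k$, and let $b=(b_{ij})$ and $c=(c_{ij})$ be arrays of scalars, such that $b$ has finitely many nonzero entries for each fixed $i$, and $c$ has finitely many for each fixed $j$. Define $T=T(a,b,c)$ by
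$$Tx_i=ax_i+\sum_jb_{ij}z_{ij},\qquad Ty_j=ay_j+\sum_ic_{ij}z_{ij},\qquad Tz_{ij}=(a+b_{ij}+c_{ij})z_{ij}.$$
Multiplying arrays entrywise, we have
$$T(0,b,c)\,T(0,b',c')=T(0,(b+c)b',(b+c)c'),$$
so these transformations form an algebra $R$. It is closed, since it is defined by linear relations that each involve finitely many matrix entries. It is triangular with respect to any well-ordering of the basis that puts the $z_{ij}$ first. The set $\Omega$ consists of the characters $\chi_\infty(T)=a$ and $\chi_{ij}(T)=a+b_{ij}+c_{ij}$, and the formula above shows that $\rad(R)^2=0$.

Every $K_W$ is finite. Indeed, $W$ lies in the span of the $x_i,y_j,z_{ij}$ with $i$ and $j$ in some finite sets $H$ and $H'$, respectively. Let $e_{ij}$ be the array whose only nonzero entry is a $1$ at $(i,j)$. If $i\notin H$, then $T(0,e_{ij},0)\in\Ann(W)$, and if $j\notin H'$, then $T(0,0,e_{ij})\in\Ann(W)$. In either case $\chi_{ij}\notin K_W$. So by Proposition~\ref{necessary}, $R/\rad(R)$ is a topological subalgebra of the product $k^\Omega$. It is dense, since it separates points.

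However, the indicator function of $\{\chi_\infty\}$ is not a diagonal. That would require $a=1$ and $b_{ij}+c_{ij}=-1$ for all $i,j$. As $b$ has only countably many nonzero entries, there is a $j$ with $b_{ij}=0$ for all $i$. Then $c_{ij}=-1$ for all $i$, which is not allowed. Hence $R/\rad(R)$ is not complete. \hfill $\Box$
\end{example}

Even in countable dimension, the radical need not have a complementary subalgebra.

\begin{example} \label{no-splitting}
Let $Y$ be the disjoint union of spaces $Y_i$ $(i\in\Z^+)$, each consisting of a sequence of isolated points together with its limit $p_i$. Let $M=\bigoplus_iC(Y_i,k)\subseteq C(Y,k)$ and $V=M\oplus\langle v\rangle$. For $a\in k$, $f\in C(Y,k)$, and $c\in M$ such that $c(p_i)=f(p_i)$ for all $i$, define $T=T(a,f,c)$ by
$$Tv=av+c,\qquad Tm=(a+f)m\quad(m\in M).$$
Since $T(0,f,c)\,T(0,f',c')=T(0,ff',fc')$, these transformations form an algebra $R$. It is closed, as each defining condition involves the values of $T$ on finitely many vectors. It is triangularizable, by Lemmas~\ref{flags} and~\ref{scattered-flag}. The elements $T(0,0,c)$ form an ideal of square zero whose quotient is an algebra of $k$-valued functions, so this ideal is $\rad(R)$.

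Suppose that $R=D\oplus\rad(R)$ for a subalgebra $D$. For each $f\in C(Y,k)$ that vanishes at almost all $p_i$, there is a unique element $T(0,f,c_f)\in D$. Since $D$ is commutative, $fc_{f'}=f'c_f$ for any two such functions. Let $e_i=1_{Y_i}$. As $c_{e_i}(p_i)=1$, there is an isolated point $q_i\in Y_i$ with $c_{e_i}(q_i)=1$. Let $f$ be the indicator function of $\{q_1,q_2,\dots\}$. Evaluating $fc_{e_i}=e_ic_f$ at $q_i$ gives $c_f(q_i)=1$ for all $i$, which contradicts $c_f\in M$. \hfill $\Box$
\end{example}

\section{Perfect Decompositions}

A module $M$ is \emph{$\Sigma$-coperfect} if the direct sum of countably many copies of $M$ satisfies the descending chain condition on cyclic submodules. A \emph{perfect decomposition}~\cite{AS} of a module is a direct sum decomposition into a locally T-nilpotent family of modules with local endomorphism rings. We need only the fact that the summands in such a decomposition are indecomposable. Two lemmas connect these notions to the algebras studied above.

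\begin{lemma} \label{dcc}
Let $R$ be a closed triangularizable subalgebra of $\End_k(V)$ such that every open ideal of $R/\rad(R)$ has finite codimension. Then each $R$-module $V^n$ satisfies the descending chain condition on cyclic submodules.
\end{lemma}

\begin{proof}
Put $J=\rad(R)$, and fix a flag $(M_\alpha)_{\alpha\leq\tau}$ in $V^n$. A cyclic submodule $N$ of $V^n$ is isomorphic to some $R/\Ann(W)$, so $N/JN$ is finite-dimensional. Let
$$\Delta(N)=\{\alpha<\tau\mid N\cap M_{\alpha+1}\not\subseteq JN+M_\alpha\}.$$
Choosing for each $\alpha\in\Delta(N)$ a vector of $N\cap M_{\alpha+1}$ outside $JN+M_\alpha$ gives a family that is linearly independent modulo $JN$. So $\Delta(N)$ is finite. By the modular law, whether $\alpha\in\Delta(N)$ depends only on $N+M_\alpha$.

Let $N'\subsetneq N$ be cyclic submodules. Since $N$ is cyclic, the least $\beta$ with $N\subseteq N'+M_\beta$ is a successor, say $\alpha+1$. For $\gamma>\alpha$ we have $N+M_\gamma=N'+M_\gamma$, so $\Delta(N)$ and $\Delta(N')$ agree above $\alpha$. Let bars denote images modulo $M_\alpha$, and let $Y$ be the simple module $M_{\alpha+1}/M_\alpha$. Then $\overline{N'}\subsetneq\overline N\subseteq\overline{N'}+Y$. Hence $\overline N=\overline{N'}\oplus Y$ and $J\overline N\subseteq\overline{N'}$, which shows that $\alpha\in\Delta(N)\setminus\Delta(N')$.

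Thus $\Delta(N')$ precedes $\Delta(N)$ when finite sets of ordinals are compared by the greatest element at which they differ. This ordering is a well-ordering, by Cantor's normal form, and the lemma follows.
\end{proof}

The second lemma is a special case of the fact, shown in~\cite{PS}, that complete rings with a one-sided linear topology are endomorphism rings. We prove it in order to control the size of the module.

\begin{lemma} \label{endo}
Let $R$ be a closed subalgebra of $\End_k(V)$, and let $M=\bigoplus_WR/\Ann(W)$, where $W$ runs through the spans of the finite subsets of a fixed basis of $V$. Put $A=\End_R(M)$. Then the natural map $R\to\End_A(M)$ is an isomorphism.
\end{lemma}

\begin{proof}
Injectivity is clear. Write $m_W=1+\Ann(W)\in M$, and let $\varphi\in\End_A(M)$. Since $\varphi$ commutes with the projections onto the summands, $\varphi(m_W)=T_Wm_W$ for some $T_W\in R$. If $W\subseteq W'$, then some element of $A$ sends $m_{W'}$ to $m_W$, so $T_{W'}$ and $T_W$ agree on $W$. Hence there is $T\in\cl(R)=R$ that agrees with each $T_W$ on $W$. Every $m\in M$ has an open annihilator, so $m=\theta(m_W)$ for some $W$ and some $\theta\in A$. Then $\varphi(m)=\theta(Tm_W)=Tm$.
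\end{proof}

\begin{corollary} \label{AS-cor}
For each of the following properties, there exist a $k$-algebra $A$ and a nonzero $A$-module $M$ that is $\Sigma$-coperfect over $\End_A(M)$ and has that property.
\begin{enumerate}
\item[$(1)$] $M$ has no indecomposable direct summand.
\item[$(2)$] $M$ is $\aleph_1$-generated and is not a direct sum of indecomposable modules.
\end{enumerate}
In particular, neither module has a perfect decomposition.
\end{corollary}

\begin{proof}
Let $R$ be any algebra as in Lemma~\ref{dcc}, and take $M$ and $A$ from Lemma~\ref{endo}, so that $\End_A(M)=R$. A cyclic $R$-submodule of a direct sum of copies of $M$ embeds in some $V^n$. So $M$ is $\Sigma$-coperfect over $R$, by Lemma~\ref{dcc}.

Let $E\in R$ be a projection of $M$ onto an indecomposable summand. In the notation of Section~\ref{diag-sect}, $\widehat E=1_U$, where $U\neq\emptyset$ because $E\notin\rad(R)$. We claim that $U$ is a single point. If not, then some $U'\in\A$ satisfies $\emptyset\neq U'\subsetneq U$, and there is $T\in ERE$ with $\widehat T=1_{U'}$. Let $E'\in R$ be the projection that Lemma~\ref{spectral} associates with $T$ and $a=1$. Since $T$ commutes with $E$ and vanishes on $(1-E)V$, the same is true of $E'$. So $E'$ is an idempotent of $ERE$ with $\widehat{E'}=1_{U'}$. It differs from $0$ and $E$, contradicting indecomposability.

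(1) By Theorem~\ref{main} and Example~\ref{systems}, we can choose $R$ so that $R/\rad(R)$ is the algebra of locally constant functions on the Cantor set, with the topology of pointwise convergence. The open ideals of this algebra have finite codimension, and it has no primitive idempotents. By the claim, $M$ has no indecomposable summand.

(2) Take $R$ from Example~\ref{grid}, and use the basis given there to form $M$. Then $M$ is a sum of $\aleph_1$ spaces, each embeddable in some $V^n$, so $\dim_kM\leq\aleph_1$. Suppose that $M$ is a direct sum of indecomposable modules, with projections $E_t\in R$. Some finite sum $\sum_tE_t$ fixes $1+\Ann(\langle x_1\rangle)\in M$, and hence fixes $x_1$. So $\chi_\infty(E_t)\neq0$ for some $t$. By the claim, $\widehat{E_t}$ is the indicator function of $\{\chi_\infty\}$, which we saw is impossible.
\end{proof}

The cardinal $\aleph_1$ in (2) is the least possible, since by~\cite{PS} a countably generated module that is $\Sigma$-coperfect over its endomorphism ring has a perfect decomposition. In view of the equivalence recalled in the introduction, the corollary also disproves the conjecture of~\cite{PS} that the descending chain condition on cyclic discrete modules characterizes topologically perfect rings.

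\end{document}
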